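\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremintro}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tr}{Tr}
\def\F{\mathbf F}\def\P{\mathbf P}\def\Z{\mathbf Z}
\def\Gm{\mathbf G_m}\def\Ga{\mathbf G_a}\def\O{\mathcal O}

\title{Counting singular del Pezzo surfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give formulas for the weighted number of singular del Pezzo surfaces of every arithmetic type, in every degree $1\le d\le 6$, over every finite field. They provide a necessary and sufficient condition for a type to occur, with no restriction on the characteristic or on the size of the field.

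In degree one, we find a simpler formula when a singular point is rational, and we list, for each geometric type, all the fields over which a split surface exists.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{weak del Pezzo surface} is a smooth projective surface $X$ such that $-K_X$ is big and nef. When $-K_X$ is not ample, contracting the $(-2)$-curves gives a \emph{singular del Pezzo surface} $X_s$. We consider such surfaces, of degree $d=K_X^2\le 6$, over a finite field $\F_q$ of characteristic $p$.

The $(-2)$-curves form a basis $\Delta$ of a subsystem $R$ of the root system $\Phi$ of the lattice $Q=K_X^\perp$. Frobenius acts as an element $w$ of the stabilizer $\Stab(\Delta)$ in the Weyl group. Following Blache and Hallouin \cite{BH}, we call the Weyl orbit of $\Delta$ the \emph{geometric type} of $X$, and that of $(\Delta,w)$ its \emph{arithmetic type}. The inverse Galois problem asks which types occur over $\F_q$. Theorem 2 of \cite{BH} treats it for $d\ge5$, and for $d=3,4$ when $q$ is odd.

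For ordinary surfaces ($\Delta=\emptyset$) the problem was solved by Trepalin and Loughran \cite{Tre,LT} when $d\ge2$, and by Karras \cite{Kar} when $d=1$. There is a stronger, quantitative problem: how many surfaces have a given type? Ordinary surfaces were counted by Das \cite{Das} for $d=3$, by Bergvall and Gounelas \cite{BG} for $d=3,4$, and by Bergvall \cite{Ber} for $d=2$ and odd $q$.

Our aim is to solve the quantitative problem for all singular types. With $Z(w)$ the centralizer of $w$ in $\Stab(\Delta)$, put
\[
M_q(\Delta,w)=\#Z(w)\sum_X\frac1{\#\Aut(X)},
\]
where $X$ runs over the isomorphism classes of surfaces of type $(\Delta,w)$ over $\F_q$. The type occurs if and only if $M_q(\Delta,w)\neq0$.

\begin{theoremintro}\label{main}
Let $(\Delta,w)$ be an arithmetic type of degree $d\le6$ with $\Delta\ne\emptyset$, and let $q$ be any prime power.
\begin{itemize}
\item[1.] If $d\ge3$, then $M_q(\Delta,w)$ is a rational function of $q$, the same in all characteristics. It is given by Table \ref{cubic} for $d=3$, and by (\ref{high}) for $d\ge4$.
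\item[2.] If $d\le2$, then
\[
M_q(\Delta,w)=\frac1{n(q)}\sum_{S\supseteq R}\mu_w(R,S)\,\Theta(Q/\Z S).
\]
Here $S$ runs over the $w$-stable subsystems of $\Phi$, and $\mu_w$ is the M\"obius function of their poset. The monic polynomial $n$ is given in Lemma \ref{n}, and $\Theta$ is given in closed form by (\ref{Theta}) and Proposition \ref{theta}. On each class of $q$ modulo $6$ the right-hand side is a rational function of $q$, to be put in lowest terms before it is evaluated.
\end{itemize}
\end{theoremintro}

In degree one, a rational singular point gives a formula without cancellation. Let $Y$ be a $w$-stable connected component of $\Delta$, let $\Lambda=Y^\perp\subset Q$, and let $R'=R\cap\Lambda$. Write $\tau_{\pm1}$ for the number of homomorphisms $\varphi:\Lambda\to\overline\F_q^\times$ such that
\[
\varphi(wx)=\varphi(x)^{\pm q},\qquad \Phi\cap\ker\varphi=R'.
\]
Write $\tau_0$ for the number of homomorphisms $\varphi:\Lambda\to(\overline\F_q,+)$ such that $\varphi(wx)=\varphi(x)^q$ and $\Phi\cap\ker\varphi=R'$.

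\begin{theoremintro}\label{point}
Let $d=1$. Put $\epsilon=1$ if $w$ acts trivially on $Y$, and $\epsilon=-1$ otherwise. Then, for every $q$,
\[
M_q(\Delta,w)=\begin{cases}
\frac12(\tau_1+\tau_{-1})+\tau_0/(q-1)& Y=A_1,\\
\tau_\epsilon+\tau_0/(q-1)& Y=A_2,\\
\tau_\epsilon& Y=A_j,\ j\ge3,\\
(q+1-f)\tau_0/(q-1)& Y=D_4,\\
\tau_0& Y=D_j,\ j\ge5,\\
q\tau_0/(q-1)& Y=E_6,E_7,E_8,
\end{cases}
\]
where $f$ is the number of end vertices of $D_4$ fixed by $w$.
\end{theoremintro}

This leads to explicit existence results, down to $\F_2$. A type is \emph{split} if $w=1$.

\begin{theoremintro}\label{exist}
Let $d=1$ and let $q$ be any prime power.
\begin{itemize}
\item[1.] A type with a $w$-stable component other than $A_1,A_2$ occurs over $\F_q$ exactly under the elementary conditions of Proposition \ref{criterion}.
\item[2.] For each of the $76$ geometric types, the split type occurs exactly over the fields listed in Table \ref{split}.
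\end{itemize}
\end{theoremintro}

For the other types with $d\le2$, existence is decided by the formula of Theorem \ref{main}. We do not tabulate its zeros.

The tools are classical. The description of a surface with an anticanonical curve by periods is due to Pinkham, Looijenga and M\'erindol; see \cite{Mer,GHK}, and \cite{Sak} for non-reduced curves. Over $\mathbf C$, the geometry behind the cases $\Delta=A_1,A_2$ of Theorem \ref{point} is that of Looijenga \cite{Loo}, which is also used in \cite{BG}. Karras \cite{Kar} constructs ordinary surfaces from periods on cuspidal cubics. M\"obius inversion over stable subsystems comes from the enumeration of semisimple classes in finite reductive groups \cite{FJ}, and the averages over elliptic curves go back to Birch, Ihara and Deligne \cite{Del}.

Section \ref{s1} sets up the counts, and Section \ref{s2} describes the periods. The two parts of Theorem \ref{main} are proved in Sections \ref{s3} and \ref{s4}. Theorems \ref{point} and \ref{exist} are proved in Sections \ref{s5} and \ref{s6}. The tables are in the Appendix.

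\section{Weak del Pezzo surfaces}\label{s1}

\subsection{Markings and arithmetic types}

Let $k=\overline\F_q$, with Frobenius automorphism $\sigma$. Put $r=9-d$, let $N=\bigoplus_{i=0}^r\Z e_i$ have the form $\mathrm{diag}(1,-1,\dots,-1)$, and let $K=-3e_0+e_1+\dots+e_r$. Then $Q=K^\perp$, and $\Phi$ is the set of vectors of square $-2$ in $Q$. A \emph{subsystem} is a subset $S$ with $S=\Phi\cap\Z S$.

A \emph{marking} of $X$ is an isometry $\eta:N\to\Pic(X_k)$ sending $K$ to $K_X$. We use the following results of Demazure \cite{Dem}.
\begin{itemize}
\item The $(-2)$-curves form a basis $\Delta$ of a subsystem $R$, and the effective roots are the positive roots of $R$.
\item A class $e$ with $e^2=e\cdot K=-1$ is an exceptional curve if and only if $e\cdot\alpha\ge0$ for all $\alpha\in\Delta$. So $\Delta$ determines all the negative curves.
\item The system $|-3K|$ embeds $X_s$ in $\P^{6d}$. The system $|-K|$ embeds $X_s$ as a cubic if $d=3$, makes it a double plane if $d=2$, and is a pencil if $d=1$.
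\end{itemize}
A marked surface over $\F_q$ has type $(\Delta,w)$ if $\eta(\Delta)$ is its set of $(-2)$-curves and $\sigma\eta=\eta w$. These markings of a given surface form a torsor under $Z(w)$. Hence $M_q(\Delta,w)$ is the number of marked surfaces of type $(\Delta,w)$, weighted by the inverse of the number of automorphisms. All our counts are weighted in this way.

\subsection{Descent and extension of the base field}

Marked surfaces over $k$ with $(-2)$-curves $\Delta$ form a groupoid, on which $F:(X,\eta)\mapsto(X^\sigma,\eta^\sigma w^{-1})$ acts. By Galois descent, a marked surface of type $(\Delta,w)$ is an object $x$ together with an isomorphism $Fx\simeq x$. The same holds for the other groupoids below. This has two consequences.
\begin{itemize}
\item[(D1)] An equivalence over $k$ which commutes with $F$ preserves weighted counts.
\item[(D2)] An $F$-stable isomorphism class over $k$ contributes $1$ if its automorphism group is finite. By Lang's theorem, it contributes $1/\#H(\F_q)$ if this group is a connected group $H$.
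\end{itemize}

The next lemma lets us divide by a polynomial which vanishes at $q$.

\begin{lemma}\label{cont}
Let $g$ be a rational function such that $M_{q^m}(\Delta,w)=g(q^m)$ for all large odd $m$. Then $g$ is regular at $q$, and $M_q(\Delta,w)=g(q)$.
\end{lemma}

\begin{proof}
The surfaces $X_s\subset\P^{6d}$ of geometric type $\Delta$ form a constructible subset $B$ of a Hilbert scheme. If $a_m$ points of $B(\F_{q^m})$ have type $(\Delta,w)$, then
$M_{q^m}=\#Z(w)\,a_m/\#\mathrm{PGL}_{6d+1}(\F_{q^m})$.

By spreading out from generic points, we partition $B$ into varieties $B_i$ such that the family acquires a simultaneous minimal resolution and a marking after a radicial base change and a finite \'etale Galois cover $B_i'\to B_i$. The type of a point of $B_i$ is determined by its Frobenius class in this cover. The Lefschetz formula for the twists of the $B_i'$ then shows that $a_m=\sum c_j\lambda_j^m$ for all $m\ge1$, with constants $c_j$ and $\lambda_j\ne0$.

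Write $g=g_1/g_2$ in lowest terms. The sequence
\[
g_2(q^m)\,\#Z(w)\,a_m-g_1(q^m)\,\#\mathrm{PGL}_{6d+1}(\F_{q^m})
\]
is a sum of the same kind. It vanishes for large odd $m$, hence for all odd $m$ by Vandermonde's determinant. Thus $g_2(q)M_q=g_1(q)$, and $g_2(q)\neq0$ by coprimality.
\end{proof}

\section{Anticanonical curves and periods}\label{s2}

In this section $0\le r\le8$, and $\Delta$ may be empty. We consider marked surfaces over $k$ with a reduced curve $D\in|-K_X|$ of one of the following kinds.
\begin{itemize}
\item[(a)] $D$ is integral.
\item[(b)] $D$ has two components, of classes $e_0-e_1-\dots-e_a$ and $2e_0-e_{a+1}-\dots-e_r$. Here either $a=1$ and $2\le r\le5$, or $a=r=2$.
\end{itemize}
Let $\Lambda\subset N$ be the orthogonal of the components. The \emph{period} of $(X,\eta,D)$ is the pair $(G,\varphi)$, where $G=\Pic^0(D)$ and $\varphi:\Lambda\to G(k)$ is given by restriction. The group $G$ is an elliptic curve, $\Gm$ or $\Ga$, and it is affine in case (b).

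\begin{lemma}\label{roots}
We have $\Phi\cap\ker\varphi=R$.
\end{lemma}

\begin{proof}
A $(-2)$-curve is orthogonal to $D$ and is not a component of $D$, so it is disjoint from $D$. Thus $R\subset\ker\varphi$. Now let $\alpha\in\Lambda$ be a root outside $R$. Neither $\alpha$ nor $-\alpha$ is effective. Since $\chi(-\alpha)=0$ and $h^2(-\alpha)=0$, we get $h^1(K+\alpha)=h^1(-\alpha)=0$. The sequence $0\to\O(K+\alpha)\to\O(\alpha)\to\O_D(\alpha)\to0$ gives $h^0(\O_D(\alpha))=0$, so $\alpha\notin\ker\varphi$.
\end{proof}

\begin{proposition}\label{torelli}
Fix the kind of $D$, and a subsystem $R\subset\Lambda$ with basis $\Delta$. Consider the period functor, from triples $(X,\eta,D)$ with $(-2)$-curves $\Delta$ to pairs $(G,\varphi)$ as above with $\Phi\cap\ker\varphi=R$.

It is an equivalence, except when $r=0$ or $a=r=2$. In these two cases, on the objects with $G\simeq\Gm$, it is full and essentially surjective, and the automorphism groups are finite.
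\end{proposition}

\begin{proof}
Call a root positive if its coefficient on $e_0$ is positive, or if it is $e_i-e_j$ with $0<i<j$. The Weyl group of $R$ fixes the classes of the components, so we may assume that $\Delta$ is positive. Then $e_r\cdot\alpha\ge0$ on $\Delta$, and $e_r$ is an exceptional curve. Contracting it and repeating, we see that $\eta$ comes from a sequence of blowups of $\P^2$ at points $p_1,\dots,p_r$. No component of $D$ is contracted, and $D\cdot e_i=1$. So $D$ maps isomorphically onto a plane cubic, and the $p_i$ are smooth points of its successive strict transforms.

Let $\psi:N\to\Pic(D)$ be the restriction. The embedding of $D$ is given by $\psi(e_0)$, and $p_i$ is determined by $\psi(e_i)=\O_D(p_i)$. Conversely, these rules attach a marked surface to any $(D,\psi)$ with the correct multidegrees. It is weak del Pezzo, because $D$ is anticanonical and has positive degree on each of its components. Its effective roots are positive, so Lemma \ref{roots} shows that its $(-2)$-curves are $\Delta$ exactly when $\Phi\cap\ker\psi=R$. Thus our triples are equivalent to the pairs $(D,\psi)$ with this property.

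The curve $D$ is determined by its kind and by $G$. Let $c$ be its number of components. The automorphisms preserving each component surject onto $\Aut(G)$. The kernel is $G^c$, acting by independent translations on the components of the smooth locus, and $(g_i)$ adds $\sum d_ig_i$ to a class of multidegree $(d_i)$. The extensions $\psi$ of a given $\varphi$ form a torsor under $\Hom(N/\Lambda,G)$, and $G^c$ acts on it through the dual of the multidegree map $N/\Lambda\hookrightarrow\Z^c$. This last map is bijective, except in the two stated cases, where its image has index $3$ and $2$. There its dual is an isogeny when $G=\Gm$.
\end{proof}

For a group $A$ with an action of $w$ and a group $G$ over $\F_q$, let $\Hom_w(A,G)$ be the set of homomorphisms $\varphi:A\to G(k)$ with $\varphi w=\sigma\varphi$. Let $\Inj_w(A,G)$ be the subset of injections. Suppose that $d\le6$, and that all surfaces of type $(\Delta,w)$ over $\F_q$ carry the same number $n(q)$ of geometrically integral anticanonical curves. Then (D1) gives
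\begin{equation}\label{basic}
n(q)M_q(\Delta,w)=\sum_G\frac{\#\{\varphi\in\Hom_w(Q,G):\Phi\cap\ker\varphi=R\}}{\#\Aut(G)}.
\end{equation}
Here and below, $G$ runs over the elliptic curves over $\F_q$, the two one-dimensional tori, and $\Ga$. These are the smooth loci of the Weierstrass cubics.

\section{Counting surfaces of degree at least three}\label{s3}

Let $\pi$ be a permutation with $m_i$ cycles of length $i$, and let $V$ be a curve with $v_i$ closed points of degree $i$. The number of families of distinct points of $V(k)$ on which $\sigma$ acts as $\pi$ is
\[
c_V(\pi)=\prod_i\prod_{j=0}^{m_i-1}i\,(v_i-j).
\]
We put $\gamma(\pi)=c_{\P^1}(\pi)/(q^3-q)$.

\subsection{Degree three}

Suppose first that $X_s$ has a rational singular point $P$. Its equation is then $tf_2(x,y,z)+f_3(x,y,z)=0$, and we project from $P$ as Bruce and Wall do \cite{BW}. The curves $f_2=0$ and $f_3=0$ have no common component and no common singular point. Their intersection is thus a curvilinear scheme of length $6$, and $X$ is the corresponding sixfold blowup of $\P^2$. This describes the $(-2)$-curves in every characteristic. The points of the scheme are the lines through $P$. A point of multiplicity $j$ at which the conic is smooth gives a further singularity $A_{j-1}$.

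A marking amounts to a labelling of these points and of the components of the conic, compatible with multiplicities and incidences. Fix $f_2$, and let $H\subset\mathrm{GL}_3(\F_q)$ be the subgroup preserving each component of the conic. Then $M_q$ is the number of labelled forms $f_3$ modulo $f_2$, divided by $\#H$.

\begin{itemize}
\item \emph{The conic is smooth} ($P$ has type $A_1$). Then $\#H=(q-1)(q^3-q)$ and $f_3$ is a binary sextic. Hence $M_q=\gamma(\pi)$, where $\pi$ is the action of $w$ on the lines through $P$.

\item \emph{The conic is $xy=0$.} Then $\#H=q^2(q-1)^3$, and $f_3$ is a pair of polynomials $f_3(1,0,z)$, $f_3(0,1,z)$ with the same coefficient of $z^3$. The degrees $(3,3)$, $(2,2)$, $(2,1)$, $(2,0)$ give $A_2$, $A_3$, $A_4$, $A_5$. There are $q-1$ choices of leading coefficients for $A_2$, and $(q-1)^2$ otherwise. There are $c_{\mathbf A^1}(\pi_1)c_{\mathbf A^1}(\pi_2)$ choices of labelled roots, where $\pi_i$ is the action on the roots of the $i$th polynomial.

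\item \emph{The conic is a pair of conjugate lines.} Then $\#H=q^2(q-1)(q^2-1)$, and the two polynomials are conjugate. There are $q-1$ choices of leading coefficient for $A_2$, and $q^2-1$ for $A_3$. The roots of one polynomial are counted by $c_{\mathbf A^1}$ over $\F_{q^2}$, for the action of $w^2$.

\item \emph{The conic is $x^2=0$.} Then $\#H=q^2(q-1)^2(q^3-q)$ and $f_3=g_3(y,z)+xg_2(y,z)$. The type is $D_4$, $D_5$, $E_6$ when $g_3$ has $3,2,1$ distinct roots. There are $(q-1)c_{\P^1}(\pi)$ labelled forms $g_3$. The form $g_2$ must not vanish at a multiple root of $g_3$, which leaves $q^3$ choices for $D_4$ and $q^2(q-1)$ otherwise.
\end{itemize}
For a permutation of one, two or three points, $c_{\mathbf A^1}$ equals $q$, $q(q-1)$ or $q(q-1)(q+1-f)$, where $f$ is the number of fixed points. This gives Table \ref{cubic} whenever a singular point is rational.

Otherwise the geometric type is $2A_1$, $3A_1$, $4A_1$, $2A_2$ or $3A_2$. We use the same description over $k$, together with (D2). The marked surfaces have no nontrivial automorphism in the first three cases. Their automorphism groups are $\Gm$ and $\Gm^2$ in the last two.

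For $4A_1$ there is one class, so $M_q=1$. For $3A_2$ there is one class, $xyz=t^3$. Frobenius permutes $x,y,z$ cyclically, so the torus has $q^2+q+1$ points.

For $2A_1$ and $2A_2$, let $L$ join the singular points. The planes through $L$ correspond to the lines of $\P^2$ through the multiple point. This pencil is identified with the conic in the first case, and with its other component in the second. So the marked surface is classified by the configuration of the five, respectively four, planes through $L$ that cut $X_s$ in lines only. This description does not depend on the choice of $P$, and the number of $F$-stable classes is $\gamma(\pi)$. For $2A_2$, the group $\Gm$ acts nontrivially on $L$ and fixes the two conjugate singular points, so it has $q+1$ rational points.

For $3A_1$, put the nodes at three coordinate points. Translating and scaling $x,y,z$ gives the equation $xyz+t^2(x+y+z)+\lambda t^3=0$, which has a cyclic symmetry. So the subgroup of order $3$ of $\Stab(\Delta)\simeq\mathfrak S_3\times\Z/2$ acts trivially on the classes, and we may replace $w$ by an element fixing a node. It then acts on the four lines through that node by $\pi\in\mathfrak S_2\times\mathfrak S_2$, and $\gamma(\pi)=q-1-\mathrm{sgn}(\pi)$. These lines form a basis of $(N/\Z R)\otimes\mathbf Q$, so $\mathrm{sgn}(\pi)=\det(w|Q/\Z R)$. This completes Table \ref{cubic}.

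\subsection{Degrees four to six}

Let $d\ge4$. By the Hodge index theorem, two negative curves have intersection number at most $1$, and no three of them meet pairwise. As in \cite[Section 5]{BH}, the number of rational points outside the negative curves is therefore
\[
P_d(q)=q^2+q\Tr(w|N)+1-(q+1)v+i_1-i_2.
\]
Here $v$ counts the negative curves fixed by $w$, $i_1$ the intersecting pairs of fixed curves, and $i_2$ the intersecting pairs exchanged by $w$.

View $(\Delta,w)$ as a type of degree $d-1$, with $w$ fixing $e_{r+1}$. On a surface of this type, $e_{r+1}$ is an exceptional curve disjoint from the $(-2)$-curves. So these marked surfaces are exactly the blowups of those of degree $d$ at the points just counted. Writing the degree as an exponent, we get $M_q^{(d-1)}=P_d(q)M_q^{(d)}$. By Lemma \ref{cont}, for every $q$ we have
\begin{equation}\label{high}
M_q^{(d)}=M_q^{(3)}/\bigl(P_4(q)\cdots P_d(q)\bigr),
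\end{equation}
where the right-hand side is a rational function in lowest terms. This proves the first part of Theorem \ref{main}.

\begin{remark}
For a cubic of type $2A_1$, two elements of $\Stab(\Delta)$ fix the five planes. They give the types $12$ and $17$ of \cite{BH}, and for both $M_q=(q-2)(q-3)$. So the pair $(3,17)$ must be added to the exceptions in Theorem 2 of the first version of \cite{BH}. Indeed, the number $q^2-2q-3$ of points available there for the blowup vanishes at $q=3$.
\end{remark}

\section{Counting surfaces of degree one and two}\label{s4}

\subsection{Integral anticanonical curves}

Let $m$ be the number of $w$-stable components of $\Delta$, that is, of rational singular points.

\begin{lemma}\label{n}
The number of geometrically integral anticanonical curves on $X$ is
\[
n(q)=\begin{cases}q+1-m&d=1,\\
q^2+q+1-m(q+1)+\sum_{\ell}(m_\ell-1)&d=2.\end{cases}
\]
The sum is over the $w$-stable sets $\ell=\{e,e'\}$ of exceptional curves, possibly equal, with $e+e'+K\in\Z R$. The integer $m_\ell$ is the number of $w$-stable components of $\Delta$ that meet $e$.
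\end{lemma}

\begin{proof}
We must count the integral members of $|-K_{X_s}|$ that avoid the singular points. An integral member has arithmetic genus one, and is singular at each singular point of $X_s$ on it. So it contains at most one such point.

If $d=1$, all members have degree one and are integral. Two of them meet with multiplicity one, so the base point is smooth. Each singular point thus lies on exactly one member.

If $d=2$, the members are the preimages of the lines of $\P^2$. A singular point is the only point in its fibre, since the double cover is not \'etale there. If $m_\ell$ is the number of rational singular points above a rational line $\ell$, the sum of $1-m_\ell$ over all such lines is $q^2+q+1-m(q+1)$. We must remove the lines whose preimage is not integral. Such a preimage is the sum of the images of two exceptional curves $e,e'$ with $e+e'+K\in\Z R$. Each of them maps isomorphically onto $\ell$, and every exceptional curve arises in this way.

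It remains to see that the congruence determines $e'$ from $e$. Otherwise $e'+B'=e''+B''$, where $e'\neq e''$ and $B',B''$ are sums of $(-2)$-curves without common component. This class has square $\ge0$ and anticanonical degree one. But its square is odd, and at most $1/2$ by the Hodge index theorem.
\end{proof}

\subsection{Averages over Weierstrass cubics}

Let $S\ne\emptyset$ be a $w$-stable subsystem. Put $A=Q/\Z S$, with torsion subgroup $A_0$, and let $\rho$ be the rank of $A$. We define
\[
\Theta(A)=\sum_G\frac{\#\Hom_w(A,G)}{\#\Aut(G)},\qquad
\theta(T)=\sum_G\frac{\#\Inj_w(T,G)\,\#\Hom_w(A/A_0,G)}{\#\Aut(G)}.
\]
The group $\Hom(A/A_0,G)$ is connected, so $\Hom_w(A,G)\to\Hom_w(A_0,G)$ is onto by Lang's theorem. Hence
\begin{equation}\label{Theta}
\Theta(A)=\sum_{B}\theta(A_0/B),
\end{equation}
where $B$ runs over the $w$-stable subgroups of $A_0$.

Write $\chi(x)=\det(x-w|A/A_0)=\sum c_ix^i$, and put
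\[
b_j=\sum_i(c_{i+j}c_i-c_{i+j+1}c_{i-1})q^i,\quad
\nu(a)=\det(q-aw|A/A_0),\quad \bar\nu=\frac{\nu(1)+\nu(-1)}2.
\]
Let $s\in\{0,\pm1\}$ be the class of $q$ modulo $3$, and $\delta\in\{0,1\}$ its class modulo $2$. If $T$ is $\Z/3$ or $\Z/4$, then $w$ acts on it by a sign $\epsilon$. If $T$ is not cyclic, let $f$ be the number of its $w$-stable cyclic subgroups with cyclic quotient. If $T$ is an $\F_p$-vector space, define the polynomial $I(T)$ in $q$ recursively by $\sum_BI(T/B)=q^{\dim T}$, the sum being over the $w$-stable subspaces.

\begin{proposition}\label{theta}
The possible pairs $(T,\rho)$, and the values of $\theta(T)$, are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l}
T&\rho&q&\theta(T)\\\hline
0&\le7&&qb_0-b_2-b_4-b_6+\bar\nu+q^\rho/(q-1)\\
\Z/2&\le4&\text{odd}&(q-1)b_0-2b_2-2b_4+\bar\nu\\
&&\text{even}&(q-1)b_0-b_2-b_4+q^\rho\\
\Z/3&\le2&&(q-1)b_0-\epsilon(1+s)b_1-(1+s^2)b_2+\nu(\epsilon s)\\
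\Z/4&0&&q-1\\
&1&&q^2-1-\epsilon b_1-\delta\\
\Z/5&0&&q-1\text{ if }w|T=\pm1,\quad q+1\text{ otherwise}\\
\Z/6&0&&q-2\\
(\Z/2)^j,\ 2\le j\le4&\le4-j&\text{odd}&(q+1-f)b_0-fb_2\text{ if }j=2,\quad0\text{ otherwise}\\
&&\text{even}&q^\rho I(T)/(q-1)\\
\Z/2\times\Z/4&0&&\delta\,(q+1-f)\\
(\Z/3)^2&0&&(1+s\det(w|T))(q+1-f)
\end{array}
\]
In the last line the determinant is read as $\pm1$.
\end{proposition}

\begin{proof}
For $S\subset E_8$, the groups $A$ are the Mordell--Weil groups in the table of \cite{OS}, together with $\Z\oplus(\Z/2)^3$, $(\Z/2)^3$ and $(\Z/2)^4$ for $S=7A_1$, $D_4+4A_1$ and $8A_1$. The lattice $E_7$ is primitive in $E_8$, so no other torsion occurs for $d=2$. This gives the first two columns.

The group $\Hom_w(A/A_0,G)$ is the kernel of a separable isogeny. Its order is $q^\rho$ for $\Ga$, and $\nu(\pm1)$ for the two tori. For an elliptic curve with Frobenius eigenvalues $\alpha,\beta$ it is
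\[
\chi(\alpha)\chi(\beta)=\sum_{j\le\rho}b_jU_j,\qquad U_j=\alpha^j+\alpha^{j-1}\beta+\dots+\beta^j,
\]
as one checks after multiplying by $\alpha-\beta$. So the elliptic curves contribute $\sum b_ju_j$, where
\[
u_j=\sum_E\#\Inj_w(T,E)\,U_j(E)/\#\Aut(E).
\]
Twisting by $-1$ shows that replacing $w$ by $-w$ preserves $\theta$ and multiplies $u_j$ by $(-1)^j$. In particular $u_j=0$ for odd $j$ if $2T=0$, and we may assume $\epsilon=1$ when $\epsilon$ is defined.

\emph{Cyclic groups of order $4,5,6$.} A Weierstrass cubic with a smooth point of order $\ge4$ has a unique Tate form $y^2+(1-c)xy-by=x^3-bx^2$ with $b\neq0$, and no nontrivial automorphism fixing the point. The order is $4,5,6$ when $c=0$, $b=c$, $b=c+c^2$ respectively. This gives $q-1$, $q-1$ and $q-2$ pairs. Doubling a point of order $5$ changes $b$ into $-1/b$. So when $w$ acts on $\Z/5$ as $\pm2$, we count the $q+1$ solutions of $b^{q+1}=-1$.

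For $\Z/4$ and $\rho=1$, consider the curves $y^2+xy-x^3=b(y-x^2)$ with $b\in\F_q^\times$. The affine curves $y^2+xy=x^3$ and $y=x^2$ have $q-1$ and $q$ points, and meet only at the origin. Each affine point outside them lies on one of our curves. The origin and the point at infinity lie on all. So our curves have $q^2$ points in total. Exactly $\delta$ of the curves are singular, with a node. Hence $\theta=q^2-\delta$ if $w=1$ on $A/A_0$. If $w=-1$ there, we count points on the twists, and get $2(q^2-1)-2\delta-(q^2-\delta)$.

\emph{The affine groups, for the other $T$.} The tori contribute $\bar\nu$ for $T=0$, and for $T=\Z/2$ if $p\ne2$. They contribute $\nu(\epsilon s)$ for $T=\Z/3$ if $p\neq3$, and nothing otherwise. If $pT=0$, then $\#\Hom_w(T,\Ga)=q^{\dim T}$, so $\Ga$ contributes $q^\rho I(T)/(q-1)$. Otherwise it contributes nothing. Note that $I(T)$ is $1$, $q-1$, $(q-1)(q+1-f)$ in dimensions $0,1,2$.

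\emph{Elliptic curves, when $p\nmid\#T$.} There is no contribution unless $T$ is generated by two elements. In that case we sum over the points of a twisted modular stack, and $u_0$ is the number of rational points of its coarse curve. For $j>0$ we use the following consequence of the Lefschetz formula and the Eichler--Shimura isomorphism \cite{Del}: \emph{if the congruence group has no cusp form of weight $j+2$, then $u_j=-\sum_ca_c^j$, the sum being over the rational cusps.} Here $a_c^j=1$ for even $j$. We need odd $j$ only for $\Gamma_1(3)$, where $a_c$ is $1$ or $-1$ according as the fibre at $c$ is split or not.

There are no such cusp forms for $\mathrm{SL}_2(\Z)$ and $j\le6$, for $\Gamma_0(2)$ and $j\le4$, or for $\Gamma(2)$, $\Gamma_1(3)$ and $j\le2$. All our modular curves have genus zero. For noncyclic $T$, the cusps of a geometric component correspond to the cyclic subgroups of $T$ with cyclic quotient. We obtain the following values.
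\begin{itemize}
\item $T=0$: $u_0=q$ and $u_2=u_4=u_6=-1$.
\item $T=\Z/2$: $u_0=q-1$ and $u_2=u_4=-2$.
\item $T=\Z/3$: the two cusps are a split triangle and a nodal cubic with a rational smooth point of order $3$. So $u_0=q-1$ and $u_j=-1-s^j$ for $j=1,2$.
\item $T=(\Z/2)^2$ or $\Z/2\times\Z/4$: $u_0=q+1-f$, and $u_2=-f$ in the first case.
\item $T=(\Z/3)^2$: by the Weil pairing, the two components are rational if $\det(w|T)=s$, and conjugate otherwise. So $u_0$ is $2(q+1-f)$ or $0$.
\end{itemize}

\emph{Elliptic curves, when $p\mid\#T$.} Only $T=\Z/p$, with $p=2$ or $3$, is left to contribute. For even $j$, twisting shows that $u_j$ is the weighted sum of $U_j$ over the ordinary curves. There is one supersingular curve $E_0$ over $k$. The weighted sum of $U_j$ over its forms is the trace of Frobenius on the invariants of $\Aut(E_0)$ in $\mathrm{Sym}^jH^1(E_0)$. This group is binary tetrahedral for $p=2$, with no invariant of degree $2$ or $4$. It is binary dihedral for $p=3$, with no invariant of degree $2$. Subtracting from the case $T=0$, we get $u_0=q-1$, and $u_j=-1$ for the required even $j>0$.

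For $p=3$ we also need $u_1$. The curves are $y^2+xy-x^3=by$ with $b\ne0$. As above they have $q^2$ points in total, so $u_1=(q^2-1)-q^2=-1$.

Adding the contributions gives the table.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

For $\varphi\in\Hom_w(Q,G)$, the set $\Phi\cap\ker\varphi$ is a $w$-stable subsystem. It contains $S$ exactly when $\varphi$ factors through $Q/\Z S$. By M\"obius inversion, the right-hand side of (\ref{basic}) is $\sum_S\mu_w(R,S)\Theta(Q/\Z S)$. This proves the formula when $n(q)\ne0$.

By Proposition \ref{theta}, the sum is a rational function of $q$ once $s$ and $\delta$ are fixed. The odd powers of $q$ are congruent to $q$ modulo $6$, and $n$ has finitely many zeros. So Lemma \ref{cont} gives the formula for every $q$. \qed

\begin{remark}
Take $d=1$, $R=3A_2$ and $w=1$. A period consists of a point generating a subgroup $C$ of order $3$, and of three distinct points outside $C$ with sum zero. Write $\theta_\rho$ for $\theta(\Z/3)$ in rank $\rho$. Inclusion and exclusion gives
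\[
(q-2)M_q=\theta_2-12\theta_1+27\theta_0+9\theta(\Z/6)+2\theta((\Z/3)^2).
\]
The five values are $q^3+3q^2+2s$, $q^2+q$, $q$, $q-2$ and $(1+s)(q-3)$. Hence $M_q=q^2-7q+12+2s$, which vanishes exactly for $q=2,3,5$. This agrees with Table \ref{split}, where this entry is obtained by a different method.
\end{remark}

\section{Surfaces of degree one with a rational singular point}\label{s5}

We prove Theorem \ref{point}. Let $Z$ be the highest root of $Y$. The class $L=-K-Z$ is exceptional and is nonnegative on $\Delta$, so it is a curve. The anticanonical divisor $D=L+Z$ has the affine diagram of $Y$ as dual graph.

We reduce to Proposition \ref{torelli} by contracting components of $D$ over $k$. A contraction between reduced anticanonical divisors changes neither $\Pic^0$ nor the period. The period is intrinsic, so it commutes with $F$ even when the contraction is not defined over $\F_q$.

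\subsection{Type $A_j$}

Here $D=L+R_1+\dots+R_j$. It is a cycle or, if $j\le2$, it may consist of two tangent curves or of three concurrent curves. Contract $L,R_1,\dots,R_{j-1}$ in this order. We get a weak del Pezzo surface $X'$ of degree $j+1$, with $K_{X'}^\perp=\Lambda$ and with $(-2)$-curves $\Delta\setminus Y$. The image $C$ of $R_j$ is an integral anticanonical curve. It is nodal if $D$ is a cycle, and cuspidal otherwise.

Conversely, start from any such pair $(X',C)$, with $C$ nodal if $j\ge3$. We recover $X$ by blowing up the singular point of $C$, and then $j-1$ infinitely near points along one branch. Proposition \ref{torelli}(a) applies to $(X',C)$, unless $j=7$ and $\Pic(X')$ is even. In that case we omit the last contraction and use (b) with $a=r=2$.

If $j=1$, or if $C$ is cuspidal, no branch has to be chosen, and the period functor is an equivalence. By (D1), these surfaces give the terms $\frac12(\tau_1+\tau_{-1})$ and $\tau_0/(q-1)$.

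If $j\ge2$ and $C$ is nodal, the branch amounts to an isomorphism $\Pic^0(D)\simeq\Gm$, namely the one given by the orientation $L,R_1,\dots,R_j$. So the isomorphism classes correspond to the maps $\varphi:\Lambda\to k^\times$ with $\Phi\cap\ker\varphi=R'$, and have finite automorphism groups. Reversing the orientation inverts $\varphi$. The $F$-stable classes are therefore counted by $\tau_\epsilon$, and (D2) applies.

\subsection{Type $D_j$, $4\le j\le7$}

Write $D=L+R_0+2(C_1+\dots+C_{j-3})+R_1+R_2$, where $L,R_0$ meet $C_1$ and $R_1,R_2$ meet $C_{j-3}$. The contraction of $L,C_1,\dots,C_{j-3}$ is defined over $\F_q$. It gives a pair $(X',D')$, where $D'$ consists of three concurrent curves of squares $j-5,-1,-1$.

Over $k$, contract $R_2$ as well. We get two tangent curves, of squares $0$ and $j-4$, on a surface of degree $j$. Their classes are as in (b) with $a=1$ and $r=9-j$. Indeed, reversing the construction from that model produces a diagram $D_j$, and all these diagrams are conjugate under the Weyl group. So the marked pairs $(X',D')$ are equivalent to the periods with $G=\Ga$, and their weighted number is $\tau_0/(q-1)$.

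To recover $X$, we blow up the triple point, then $j-4$ points along $R_0$, and then a rational point of $C_1$ lying on no other component. Only the last step involves a choice. There are $q+1-f$ choices if $j=4$, and $q-1$ if $j\ge5$.

\subsection{Types $D_8$, $E_6$, $E_7$, $E_8$}

We use (\ref{basic}). Here $n(q)$ is $q$ if $R'=\emptyset$, and $q-1$ otherwise. By Proposition \ref{theta}, the right-hand side is $q^2/(q-1)$ for $R=E_8$. It is $\theta(\Z/2)=q$ for $R=D_8$ and for $R=E_7+A_1$. It is $\Theta(\Z)-\Theta(\Z/2)=q^2$ for $R=E_7$. This is the stated result, since $\tau_0=q-1$ in the last case and $\tau_0=1$ in the others.

Let $Y=E_6$. Then $Q/\Z Y$ is the weight lattice of $\Lambda=A_2$. Changing the sign of $w$ changes neither side of (\ref{basic}) nor $\tau_0$, so we may assume that $w$ permutes the three weights. A period is a triple of nonzero points with sum zero, whose coincidences are prescribed by $R'$. These points lie on a non-vertical line, which we take to be $y=0$. The cubic becomes
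\[
y^2+a_1xy+a_3y=(x-x_1)(x-x_2)(x-x_3),
\]
uniquely up to the $q(q-1)$ substitutions $(x,y)\mapsto(u^2x+v,u^3y)$. There are $q\tau_0$ choices for $(x_i)$. The three points are smooth if and only if $a_1x_i+a_3\neq0$ at a repeated root, which leaves $q\,n(q)$ choices for $(a_1,a_3)$. Hence $M_q=q\tau_0/(q-1)$. \qed

\section{Existence of surfaces of degree one}\label{s6}

When a Dynkin type corresponds to two geometric types, we put a star on the one for which $Q/\Z R$ has torsion.

\subsection{A rational singular point other than $A_1$, $A_2$}

Put $(V,u)=(\Gm,\epsilon w)$ if $Y$ has type $A$, and $(V,u)=(\Ga,w)$ otherwise. We write $V$ additively. When $V=\Ga$ we may replace $u$ by $-u$.

On a component $A_{j-1}$ of $\Phi\cap\Lambda$, the subsystem $R'$ defines a partition of $\{1,\dots,j\}$. The element $u$ acts there through $\mathfrak S_j$. For $V=\Gm$ this holds because $u$ is trivial on the discriminant group of $\Lambda$, and for $V=\Ga$ we choose the sign of $u$ accordingly. Let $\pi$ be the induced permutation of the parts.

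Now let $Y$ be $A_3$, or $D_4$ with $f>0$. Then $\Lambda=D_j$, with $j=5$ or $4$. In suitable coordinates $u$ is a signed permutation of $\{\pm1,\dots,\pm j\}$. The roots are the $\varepsilon_a-\varepsilon_b$ with $a\ne\pm b$, where $\varepsilon_{-a}=-\varepsilon_a$. The \emph{blocks} are the classes of the equivalence relation generated by $\varepsilon_a-\varepsilon_b\in R'$. A block $B$ is \emph{symmetric} if $B=-B$. It is \emph{heavy} if it is not symmetric and $\#B\ge2$.

\begin{proposition}\label{criterion}
The type $(\Delta,w)$ occurs over $\F_q$ exactly in the following cases.
\begin{itemize}
\item[1.] $Y=A_7,A_8,D_6,D_7,D_8,E_8$: always.
\item[2.] $Y=A_4,A_5,A_6,A_7^*,D_5,E_6,E_7$: when, for each component of $\Phi\cap\Lambda$ and each $i$, the number of $i$-cycles of $\pi$ is at most the number of closed points of degree $i$ of $V$.
\item[3.] $Y=A_3$, or $Y=D_4$ with $f>0$: when, for some $c\in V(\F_q)$, one can assign to the $u$-orbits of pairs $\{B,-B\}$ distinct closed points of $V/(x\sim c-x)$, as follows. An orbit of length $l$ receives a point of degree $l$. Symmetric blocks receive images of fixed points of $x\mapsto c-x$, and heavy blocks do not. A point which is not such an image must be split if $u^lB=B$, and inert if $u^lB=-B$. For $D_4$ one also needs $(q,f)\neq(2,3)$.
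\item[4.] $Y=D_4$ with $f=0$: always, with three exceptions. These are $R'=3A_1$ with $q$ even; $R'=4A_1$ with $q$ odd; and $R'=\emptyset$ with $q=2$, when $w$ or $-w$ has characteristic polynomial $(x^3-1)(x-1)$ on $\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Apart from the factor $q+1-f$, Theorem \ref{point} reduces us to finding $\varphi\in\Hom_u(\Lambda,V)$ with $\Phi\cap\ker\varphi=R'$.

1. Here $\Lambda$ has no root, or $\Lambda=2A_1$ and $V=\Ga$. The existence of $\varphi$ is clear.

2. The roots of $\Lambda$ span primitive sublattices, of types $A_4$, $A_2+A_1$, $A_1$, $A_1$, $A_3$, $A_2$, $A_1$ respectively. By Lang's theorem, equivariant maps extend from them to $\Lambda$. Also $\Hom(A_{j-1},V)=V^j/V$, and equivariant points lift to $V^j$. So the condition is $c_V(\pi)\ne0$.

3. Take $c\in V$ and points $x_a\in V$ with $x_a+x_{-a}=c$, and put $\varphi(\varepsilon_a-\varepsilon_b)=x_a-x_b$. This defines a surjection $V^{j+1}\to\Hom(D_j,V)$ with kernel $V$. So we may assume $c\in V(\F_q)$ and $x_{ua}=\sigma x_a$. For $a\ne\pm b$, we need $x_a=x_b$ exactly when $a$ and $b$ lie in the same block. Passing to the quotient of $V$ gives the stated conditions.

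4. Now $w$ acts on $\Lambda=D_4$ by an outer automorphism of order $3$ modulo the Weyl group. So $R'$ is $D_4$, $4A_1$, $3A_1$, $A_2$, $A_1$ or empty. The equivariant maps killing $R'$ form an $\F_q$-vector space, from which each orbit of other roots removes a subspace.

The case $D_4$ is trivial. For $4A_1$, the quotient $\Lambda/\Z R'$ is $\Z/2$. For $3A_1$ it is $\Z$, and the other roots map to $\pm1,\pm2$. For $A_2$ it is $\Z^2$, and they map, up to sign, to one orbit of primitive vectors. For $A_1$ it is $\Z^3$, with a basis permuted cyclically by $\pm w$, and they map, up to sign, to the sums of distinct basis vectors. In this case we send the basis to the conjugates of an element of $\F_{q^3}\setminus\F_q$ of nonzero trace.

For $R'=\emptyset$ there are seven classes \cite{DM}, or four up to sign. Let $\kappa$ be the diagram automorphism of order $3$, and $\zeta$ the highest root.
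\begin{itemize}
\item $w=\kappa$. Let $a\in\F_q$ and $x\in\F_{q^3}$ be the values on the central vertex and on an end vertex, and put $b=a+\Tr x$. We need $a,b,a+b\neq0$ and $x\ne0,-a,b$. This is possible exactly when $q\ge3$, with $x\notin\F_q$.
\item $w=\kappa s_\zeta$. Since $w^3=s_\zeta$, it suffices that $\varphi$ be nonzero on $\zeta$ and on the one orbit of roots orthogonal to $\zeta$. Two proper subspaces do not cover a vector space.
\item $w$ has polynomial $x^4-x^2+1$. There are again two orbits.
\item $w$ has polynomial $(x^2+x+1)^2$. There are four subspaces of codimension two, and $4(q^2-1)+1<q^4$.\qedhere
\end{itemize}
\end{proof}

\subsection{Split surfaces}

Let $w=1$, and suppose first that $\Delta$ has a component other than $A_1,A_2$. In case 2 of the proposition, the number of parts must be at most $\#V(\F_q)$. In case 3, let $\beta$ be the number of rational fixed points, and $\beta'$ the number of split rational points of the quotient. The possible pairs $(\beta,\beta')$ are
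\[
\begin{array}{c|c|c}
&q\text{ odd}&q\text{ even}\\\hline
\Gm&(2,\frac{q-3}2),\ (0,\frac{q-1}2)&(1,\frac{q-2}2)\\
\Ga&(1,\frac{q-1}2)&(q,0),\ (0,\frac q2).
\end{array}
\]
We need at most $\beta$ symmetric blocks, at most $\beta'$ pairs of heavy blocks, and at most $\beta+\beta'$ pairs $\{B,-B\}$ in all. For $Y=D_4$ we also need $q\ge3$. This gives the $56$ corresponding entries of Table \ref{split}.

For the other $20$ types, take $Y=A_2$ if possible, so that $\Lambda=E_6$. Otherwise take $Y=A_1$, so that $\Lambda=E_7$. For $R=5A_1$, choose $Y$ such that $\Z R'$ is primitive. By Theorem \ref{point}, we look for a map from $\Lambda$ to $\Z/(q-1)$ or to $\F_q$, or to $\Z/(q+1)$ if $Y=A_1$, whose kernel has root system $R'$.

\emph{Cyclic groups.} Let $n_i$ be the marks of the affine diagram of $\Lambda$. Up to the Weyl group, a map $\Lambda\to\Z/h$ is given by integers $s_i\ge0$ with $\sum n_is_i=h$, and the vertices with $s_i=0$ form a basis of the roots in its kernel \cite[\S8.6]{Kac}. For $E_6$ the marks are $3$ at the centre and $2,1$ on each of the three arms. For $E_7$ they are $1,2,3,4,3,2,1$, with a $2$ attached to the $4$. For $R=4A_1^*$, each vertex must have an even number of neighbours in the basis of $R'$, which forces the marks $1,3,2$. The possible values of $h$ are then
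\[
\begin{array}{l|l||l|l}
R'\subset E_6&h&R&h\\\hline
\emptyset&\ge12&A_1&\ge18\\
A_1&\ge9&2A_1&\ge14\\
2A_1&\ge8&3A_1&\ge12\\
A_2&\ge7&4A_1^*&\ge12\\
3A_1,\ A_2+A_1,\ 2A_2&\ge6&4A_1&\ge10\\
A_2+2A_1&\ge5&5A_1&\ge9\\
2A_2+A_1&\ge4&6A_1&\text{even},\ \ge8\\
4A_1&\text{even},\ \ge6&7A_1&\text{none}\\
3A_2&3\mid h&8A_1&\text{none}
\end{array}
\]
It remains to consider maps to $\F_q$ when $q$ is not prime. If $\Z R'$ is primitive, only $q=4,8,9,16$ can give something new. If $R'=3A_2$, such a map exists exactly when $p=3$. The other non-primitive $R'$ contain four roots whose half sum is a root, and they require $p=2$.

\emph{Characteristic two.} The kernel is any subspace $U\subset\Lambda/2\Lambda$ of index at most $q$. Consider the quadratic form $x^2/2$ modulo $2$. The pairs of roots correspond to the vectors of value $1$, with the exception of the vector in the radical when $\Lambda=E_7$. The Witt index is $2$ for $E_6$ and $3$ for $E_7$. A nonzero quadratic form on $\F_2^j$, $j\ge3$, takes the value $1$ an even number of times, and at least $2^{j-2}$ times. In case of equality it vanishes on a hyperplane.

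Let $\Lambda=E_6$. If $q=4$, the number of positive roots of $R'$ is thus even and greater than $4$. This leaves $R'=2A_2$, which is realized by taking for $U$ its span. If $q=8$, the number is even and nonzero, which excludes $\emptyset$ and $A_1$. We realize $2A_1$ by the orthogonal sum of a hyperbolic plane and a singular line. The span of $4A_1$ has dimension $3$, and realizes it for all even $q\ge8$.

Let $\Lambda=E_7$. If $U$ contains the radical, half of its vectors have value $1$. In any case $R'$ has at least $8$ positive roots if $q=4$, and at least $4$ if $q=8$. For $q=16$, a totally singular subspace of dimension $3$ realizes $R'=\emptyset$. Seven orthogonal roots span a subspace of dimension $4$, whose vectors of value $1$ form an affine space of dimension $3$. So $R'=7A_1$ occurs exactly for even $q\ge8$. Any five points span this affine space, and every orthogonal set of roots extends to seven. So $R'=5A_1$ and $R'=6A_1$ do not occur.

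\emph{The field $\F_9$.} We now take norms to be positive. A map $\Lambda\to\F_3^2$ gives four characters up to sign. If their kernels contain $k_1,\dots,k_4$ roots, then
\[
k_1+k_2+k_3+k_4=\#(\Phi\cap\Lambda)+3\,\#R'.
\]
For $E_7$, the description above with $h=3$ gives $k_i\ge36$. Hence $\#R'\ge6$, which excludes $R=A_1,2A_1,3A_1$.

For $E_6$ it gives $k_i\in\{18,22,24,30,40,72\}$. If $R'=A_1$, the sum is $78$, so the values are $18,18,18,24$. The characters with $18$ and $24$ roots are represented in $\Lambda/3\Lambda^\vee$ by vectors of norms $6$ and $4$. But a quadratic form on $\F_3^2$ which vanishes on three lines vanishes on the fourth. This excludes $R=A_2+A_1$.

Two cases remain, and both occur. Let $\omega$ be an isometry of order $3$ without fixed vector, of $E_6$ or of $D_4$. The sublattice $(1-\omega)E_6^\vee$ of $E_6$ has minimal norm $4$ and quotient $\F_3^2$. This realizes $R=A_2$. For $R=4A_1^*$, the orthogonal of $R'$ in $E_7$ is $D_4$, and the roots outside $R'$ project to vectors of $D_4^\vee$ of norm $1$ or $2$. These remain nonzero in $D_4^\vee/(1-\omega)D_4^\vee\simeq\F_3^2$, because $1-\omega$ triples norms.

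This completes Table \ref{split} and the proof of Theorem \ref{exist}. \qed

\appendix

\section{Tables for degrees three and one}

In Table \ref{cubic}, $\epsilon=1$ if $w$ acts trivially on $\Delta$, and $\epsilon=-1$ otherwise. In the first line, $\pi$ is the action of $w$ on the lines through the node. For $2A_1$ and $2A_2$, it is the action on the five, respectively four, planes of Section \ref{s3}. The lines through a single $A_2$ point form two coplanar triples. We write $f_1,f_2$ for the numbers of lines fixed by $w$ in each triple, and $f'$ for the number of lines fixed by $w^2$ in one triple.

\begin{table}[h]
\caption{Weighted numbers of surfaces in degree $3$}\label{cubic}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{4.6cm}|p{6.8cm}|}
\hline
Geometric type&$M_q(\Delta,w)$\\\hline\hline
$A_1$, $A_1+A_j$ ($2\le j\le5$), $A_1+2A_2$&$\gamma(\pi)$\\\hline
$2A_1$&$\gamma(\pi)$\\\hline
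$2A_2$&$\gamma(\pi)/(q-\epsilon)$\\\hline
$A_2$, $\epsilon=1$&$(q+1-f_1)(q+1-f_2)$\\\hline
$A_2$, $\epsilon=-1$&$q^2+1-f'$\\\hline
$3A_1$&$q-1-\det(w|Q/\Z R)$\\\hline
$A_3$&$q-\epsilon$\\\hline
$4A_1$, $A_2+2A_1$, $A_4$&$1$\\\hline
$D_4$&$q/(q-1)$\\\hline
$A_3+2A_1$, $D_5$&$1/(q-1)$\\\hline
$A_5$&$1/q$\\\hline
$E_6$&$1/(q^2-q)$\\\hline
$3A_2$, $w$ of order $1,2,3$&$1/(q-1)^2$, \ $1/(q^2-1)$, \ $1/(q^2+q+1)$\\\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Existence of split surfaces in degree $1$}\label{split}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|p{8.8cm}|}
\hline
Values of $q$&Geometric types\\\hline\hline
all&$E_8$, $E_7$, $E_7+A_1$, $E_6+A_1$, $E_6+A_2$, $D_8$, $D_7$, $D_6$, $D_6+A_1$, $D_6+2A_1$, $D_5+2A_1$, $D_5+A_2$, $D_5+A_3$, $A_8$, $A_7$, $A_7+A_1$, $A_6+A_1$, $A_5+A_2+A_1$, $2A_4$\\\hline
$q\ge3$&$E_6$, $D_5+A_1$, $2D_4$, $D_4+A_3$, $D_4+A_2$, $A_7^*$, $A_6$, $A_5+A_1$, $A_5+2A_1$, $A_5+A_2$, $A_4+A_3$, $A_4+A_2+A_1$\\\hline
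$q\ge4$&$D_5$, $D_4+2A_1$, $A_5$, $(A_5+A_1)^*$, $A_4+A_2$, $A_4+2A_1$, $2A_3$, $2A_3+A_1$, $A_3+A_2+2A_1$\\\hline
$q\ge5$&$D_4+A_1$, $A_4+A_1$, $(2A_3)^*$, $A_3+A_2$, $A_3+A_2+A_1$, $A_3+3A_1$, $3A_2+A_1$, $2A_2+2A_1$\\\hline
$q=4$ or $q\ge7$&$D_4$, $3A_2$\\\hline
$q\ge7$&$A_4$, $A_3+A_1$, $A_3+2A_1$, $(A_3+2A_1)^*$, $2A_2$, $2A_2+A_1$, $A_2+3A_1$, $A_2+4A_1$\\\hline
$q\ge8$&$A_2+2A_1$, $5A_1$\\\hline
$q\ge9$&$A_3$, $4A_1$, $4A_1^*$\\\hline
$q\ge11$&$A_2+A_1$, $3A_1$\\\hline
$q=9$ or $q\ge13$&$A_2$\\\hline
$q\ge13$&$2A_1$\\\hline
$q\ge16$&$A_1$\\\hline
odd&$D_4+3A_1$, $2A_3+2A_1$\\\hline
odd, $q\ge5$&$A_3+4A_1$\\\hline
odd, $q\ge7$&$6A_1$\\\hline
even, $q\ge4$&$D_4+4A_1$\\\hline
even, $q\ge8$&$8A_1$\\\hline
$q\not\equiv2\pmod3$&$4A_2$\\\hline
none&$7A_1$\\\hline
\end{tabular}
\end{table}

\end{document}
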